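\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Global Stability of Mass-Action Systems\\ within a Fixed Distance of Complex Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every weakly reversible network has a threshold $\eps>0$, determined by its complexes alone, such that all rate constants within a factor $e^\eps$ of complex balanced ones give a globally attracting equilibrium in each positive stoichiometric class. Hence, in a reversible network, multistability, oscillations, and stationary patterns require a minimal thermodynamic driving force that does not depend on the speeds of the reactions, the total concentrations, or the diffusion coefficients.
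\end{abstract}

\section{Introduction}

Horn and Jackson \cite{HJ} discovered that a complex balanced mass-action system has a convex Lyapunov function, and therefore a single, asymptotically stable equilibrium in each positive stoichiometric class. That this equilibrium attracts the whole class became known as the Global Attractor Conjecture \cite{CDSS}. The obstacle was to keep solutions away from the boundary. It was overcome for two species in \cite{CNP}, and for a single linkage class in \cite{Anderson}, \cite{GMS}, and \cite{BH}. Craciun proposed a general approach in \cite{Craciun15}, and the recent preprints \cite{OpenAI1} and \cite{OpenAI2} prove persistence and permanence for all weakly reversible systems with constant rates. This settles the complex balanced case.

However, the complex balanced rate constants form a set whose codimension is the deficiency of the network \cite{CDSS}. Off this set, permanence does not tell what happens inside the absorbing region: there may be limit cycles \cite{BH21,BH22} or a continuum of equilibria \cite{BCY}. How far from balance must a system be before such behavior appears? Since Glansdorff and Prigogine \cite{GP}, it has been a guiding principle of thermodynamics that a finite distance is needed. The rigorous versions of this principle known to us are perturbation results, in which the distance depends on the unperturbed rate constants and on the stoichiometric class. Both range over noncompact sets. This leaves room for an arbitrarily weakly driven system that is bistable or oscillates because its time scales or its concentrations are widely separated.

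We show that this cannot happen. For a given network, one distance works for all rate constants and all classes. The same distance excludes stationary spatial patterns for all diffusion coefficients and all domains. The Horn--Jackson function cannot prove this, since under arbitrarily weak driving it may increase arbitrarily close to the equilibrium. We replace it by the maximum of finitely many copies with slightly displaced centers, each minimized along a subspace. The gradient of the new function stays uniformly close to that of the old one, but it is exactly orthogonal to every reaction whose direction the driving could reverse. Applying the resulting estimate to the difference of two solutions gives convergence.

The idea that the normals of an invariant region should respect the hyperplanes orthogonal to the reaction vectors comes from \cite{CNP}, \cite{Craciun15}, and \cite{Craciun19}, and convex invariant sets are also central to \cite{OpenAI2}. The boundedness of products of projections \cite{Meshulam} is a Euclidean counterpart of our estimate. The last step is a small-gain argument in the sense of control theory, see e.g.\ \cite{JTP}.

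Sections~\ref{sec:notations} and~\ref{sec:crnt} fix the notations and recall what we need from reaction network theory. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:lemmata} constructs the Lyapunov function and derives its properties, and Section~\ref{sec:proof} contains the proofs of the results. The examples in Section~\ref{sec:examples} show why a new function is needed and why the threshold must depend on the network. Appendix~\ref{sec:acyclic} shows how the statements depend on each other.

\section{Notations}\label{sec:notations}

We write $\R_+$ for the set of positive reals and $e_1,\ldots,e_n$ for the standard basis of $\R^n$.

For a vector $x$, we put $|x|=\max_s|x_s|$ and $|x|_1=\sum_s|x_s|$. The standard scalar product is $\langle\cdot,\cdot\rangle$.

Logarithms and quotients of vectors are taken coordinatewise, and $x^y=\prod_s x_s^{y_s}$.

For a real number $a$, we put $a_+=\max(a,0)$.

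A linear map is called \emph{stable} if all its eigenvalues have negative real part.

\section{Mass-action systems}\label{sec:crnt}

A \emph{reaction network} on $n$ species consists of distinct \emph{complexes} $y_1,\ldots,y_m\in\mathbb{Z}^n_{\geq0}$ and a set $\cR$ of \emph{reactions}, which are ordered pairs $(i,j)$ with $i\neq j$. The connected components of the resulting digraph are the \emph{linkage classes}. The network is \emph{weakly reversible} if every reaction lies on a directed cycle, and \emph{reversible} if $(i,j)\in\cR$ implies $(j,i)\in\cR$.

Given continuous positive functions $\kappa_{ij}(\tau)$, the associated \emph{mass-action system} is
\begin{align}\label{eq:ODE}
\dot x=f(\tau,x)=\sum_{(i,j)\in\cR}\kappa_{ij}(\tau)\,x^{y_i}(y_j-y_i),\qquad x\in\R^n_+.
\end{align}
If $\kappa$ is constant, we write $f(x)$. The span $\cS$ of the vectors $y_j-y_i$ with $(i,j)\in\cR$ is the \emph{stoichiometric subspace}. Every solution stays in one of the \emph{positive stoichiometric classes} $\cP=(p+\cS)\cap\R^n_+$, where $p\in\R^n_+$.

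A vector $\varphi\in\R_+^{\cR}$ is \emph{balanced} if at every complex its sum over the incoming reactions equals its sum over the outgoing ones. Equivalently,
\begin{align}\label{eq:balanced}
\sum_{(i,j)\in\cR}\varphi_{ij}(a_j-a_i)=0\quad\text{for all }a\in\R^m.
\end{align}
A vector $\kappa^*$ of rate constants is \emph{complex balanced} at $x^*\in\R^n_+$ if $\varphi_{ij}=\kappa^*_{ij}(x^*)^{y_i}$ is balanced. Such vectors exist if and only if the network is weakly reversible. If $\kappa^*$ is complex balanced at some point, then it is complex balanced at exactly one point of each positive stoichiometric class \cite{HJ}.

We quote the following persistence theorem. Case (a) is the main result of \cite{OpenAI1}, see also \cite[Theorem 3.1]{Lv}. Case (b) follows from \cite[Theorem 1.3]{GMS} or \cite[Theorem 4.2]{BH}.

\begin{theorem}\label{thm:persistence}
Let the network be weakly reversible, and assume that
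\begin{itemize}
\item[(a)] $\kappa$ is constant, or
\item[(b)] there is a single linkage class and each $\kappa_{ij}(\tau)$ lies between two positive constants.
\end{itemize}
Then every solution of \eqref{eq:ODE} exists for all $\tau\geq0$ and stays in a compact subset of $\R^n_+$.
\end{theorem}

\section{Main result}\label{sec:main}

We measure the distance from complex balance on a logarithmic scale.

\begin{definition}
We call $\kappa$ \emph{$\eps$-balanced} if there is a constant, complex balanced $\kappa^*$ such that
\[
|\log\kappa_{ij}(\tau)-\log\kappa^*_{ij}|\leq\eps\quad\text{for all }(i,j)\in\cR\text{ and all }\tau\geq0.
\]
\end{definition}

No bound is imposed on $\kappa^*$, so an $\eps$-balanced system may have any number of widely separated time scales. For a fixed $\kappa^*$ and a fixed class, Yu \cite{Yu} showed that global stability survives sufficiently small perturbations, provided that the system is robustly permanent; the underlying general principle is due to Smith and Waltman \cite{SW}. Robustness estimates for time-dependent rates were given by Chaves \cite{Chaves}, and bounds on the equilibria in terms of the driving force by Liang, De Los Rios, and Busiello \cite{Liang}. We are not aware of an earlier stability result, even a local one, in which $\eps$ is independent of $\kappa^*$ and of the class.

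\begin{theorem}\label{thm:main}
For every finite set of complexes there is an $\eps>0$ with the following property. Take any weakly reversible network with these complexes, any constant $\eps$-balanced $\kappa$, and any positive stoichiometric class $\cP$. Then
\begin{itemize}
\item[(i)] $\cP$ contains exactly one equilibrium $\overline{x}$, and the Jacobian $J$ of $f$ at $\overline{x}$ is stable on $\cS$,
\item[(ii)] every solution in $\cP$ converges to $\overline{x}$.
\end{itemize}
\end{theorem}

The same $\eps$ works in the next three statements. The first says that a system with time-dependent rates forgets its initial condition, however fast or slow the forcing is. Call a solution in $\cP$ \emph{weakly persistent} if it exists for all $\tau\geq0$ and has an accumulation point in $\cP$ as $\tau\to\infty$.

\begin{theorem}\label{thm:forced}
Let $\kappa(\tau)$ be $\eps$-balanced, and let $\cP$ be a positive stoichiometric class. Then
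\begin{itemize}
\item[(i)] $\cP$ contains weakly persistent solutions, and any two of them satisfy $x(\tau)-\widetilde{x}(\tau)\to0$ as $\tau\to\infty$,
\item[(ii)] if $\kappa$ is $p$-periodic, then $\cP$ contains exactly one $p$-periodic solution,
\item[(iii)] if there is a single linkage class, then every solution is weakly persistent.
\end{itemize}
\end{theorem}

The second concerns the reaction--diffusion system $\partial_\tau x=D\Delta x+f(x)$.

\begin{theorem}\label{thm:diffusion}
Let $\kappa$ be constant and $\eps$-balanced, and let $D$ be any diagonal matrix with positive diagonal entries. Then
\begin{itemize}
\item[(i)] $J-D$ is stable, where $J$ is the Jacobian of $f$ at any positive equilibrium,
\item[(ii)] on any bounded connected open set $\Omega$ with $C^2$ boundary, every solution $x\in C^2(\overline{\Omega},\R^n_+)$ of $D\Delta x+f(x)=0$ with homogeneous Neumann boundary conditions is constant.
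\end{itemize}
\end{theorem}

Applied to the positive multiples of $D$, part (i) excludes Turing and wave instabilities at all wave numbers.

The third is the thermodynamic form. In a reversible network, orient each pair $r$ of opposite reactions, let $v_r$ be its reaction vector, and put $a_r=\log(\kappa_r^+/\kappa_r^-)$, where $\kappa_r^\pm$ are the forward and backward rate constants. A \emph{cycle} is a vector $\gamma$ with $\sum_r\gamma_rv_r=0$, and its \emph{affinity} is $\langle\gamma,a\rangle$. When externally maintained species are absorbed into the rate constants, this is the free energy, in units of $RT$, that one turn of the cycle consumes.

\begin{corollary}\label{cor:affinity}
If a reversible system with constant rates satisfies $|\langle\gamma,a\rangle|\leq2\eps|\gamma|_1$ for every cycle $\gamma$, then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:diffusion} hold.
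\end{corollary}

The speeds $(\kappa_r^+\kappa_r^-)^{1/2}$ and the standard free energies of the species do not enter this hypothesis.

Theorem~\ref{thm:persistence} is used only for Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:forced}(iii). In particular, the uniqueness and stability of the equilibrium, and the absence of periodic orbits and patterns, are proved without it.

\section{Lemmata}\label{sec:lemmata}

Fix the complexes for the rest of the proof, and let
\[
\cV=\{y_i-y_j~|~1\leq i,j\leq m\}\cup\{\pm e_1,\ldots,\pm e_n\}.
\]
For a permutation $\omega$ of $\{1,\ldots,n\}$, let $E_k$ be the span of $e_{\omega(1)},\ldots,e_{\omega(k)}$, with $E_0=\{0\}$.

The first lemma provides the subspaces along which we will minimize. Its proof is the familiar successive elimination of coordinates.

\begin{lemma}\label{lem:subspaces}
One can assign to each permutation $\omega$ a finite, nonempty family $\cW_\omega$ of subspaces of $\R^n$ such that, for all $W\in\cW_\omega$,
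\begin{itemize}
\item[(i)] $W+\R v\in\cW_\omega$ for all $v\in\cV$,
\item[(ii)] $W\cap E_j\in\cW_{\omega'}$ whenever $0\leq j\leq n$ and $\omega'$ agrees with $\omega$ on $\{1,\ldots,j\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Define finite sets by $\cV_n=\cV$ and
\[
\cV_{k-1}=\cV_k\cup\{v_sv'-v'_sv~|~v,v'\in\cV_k,\ 1\leq s\leq n\}.
\]
Put $\cU_k=\cV_k\cap E_k$, and let $\cW_\omega$ consist of the spans of all subsets of $\cU_0\cup\cdots\cup\cU_n$. Since $\cU_n=\cV$, statement (i) holds.

The sets $\cU_0,\ldots,\cU_j$ depend only on $\omega(1),\ldots,\omega(j)$. So for (ii) it suffices to show that $W\cap E_j$ is spanned by a subset of $\cU_0\cup\cdots\cup\cU_j$. This is true for $j=n$. Assume it for some $j\geq1$, and let $s=\omega(j)$. A generator whose $s$th coordinate vanishes lies in $\cU_0\cup\cdots\cup\cU_{j-1}$, because $\cV_j\subseteq\cV_{j-1}$. The other generators lie in $\cU_j$. If there are any, pick one of them, $v$, and replace each remaining one, $v'$, by $v_sv'-v'_sv\in\cU_{j-1}$. The span does not change, and after dropping $v$ we have generators of $W\cap E_{j-1}$.
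\end{proof}

For $x^*\in\R^n_+$, write $u(x)=\log(x/x^*)$. This is the gradient of the Horn--Jackson function with center $x^*$. The next lemma is the heart of the paper. What matters is that its constants do not depend on $x^*$.

\begin{lemma}\label{lem:V}
There are $\delta_0>0$ and $C\geq1$, depending only on the complexes, with the following property. For every $x^*\in\R^n_+$ and every $0<\delta\leq\delta_0$, there are finitely many smooth convex functions $V_\ell:\R^n_+\to\R$ such that, whenever $V_\ell(x)$ equals $V(x)=\max_{\ell'}V_{\ell'}(x)$, the vector $\mu=\grad V_\ell(x)$ satisfies
\begin{itemize}
\item[(i)] $|\mu-u(x)|\leq C\delta$,
\item[(ii)] if $v\in\cV$ and $\langle v,\mu\rangle>0$, then $\langle v,u(x)\rangle\geq3\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The constants.} For a permutation $\omega$, a subspace $W\in\cW_\omega$, and $v\in\cV\setminus W$, let $j\geq1$ be the smallest index with $v\in W+E_j$. Fix a vector $z$ with
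\begin{align}\label{eq:z}
z\perp W+E_{j-1}\quad\text{and}\quad\langle v,z\rangle=1.
\end{align}
There are finitely many triples $(\omega,W,v)$, so $|z|\leq Z$ for some $Z\geq1$. Let $L=\max_{v\in\cV}|v|_1$ and
\[
K=3nZ(6nL+3),\qquad H=K^{2^n},\qquad\delta_0=\frac{1}{8nH^2},\qquad C=6nH.
\]

\emph{The functions.} The indices are the pairs $\ell=(\omega,W)$ with $W\in\cW_\omega$. For such a pair, define
\begin{gather*}
I=\{k\geq1~|~W\cap E_k\neq W\cap E_{k-1}\},\qquad N_k=\sum_{j\in I,\ j\leq k}2^{n-j},\qquad t_k=\delta K^{N_k},\\
c_k=\begin{cases}(n-k)\delta+t_k^2&\text{if }k\in I,\\(n-k)\delta&\text{if }k\notin I,\end{cases}
\end{gather*}
and put $T=t_n$. Since $N_n\leq2^n-1$, we have $KT\leq H\delta$. Hence
\begin{align}\label{eq:small}
\delta\leq t_k\leq T,\qquad KT\leq1,\qquad3nT\leq\tfrac12,\qquad nT^2\leq\tfrac{\delta}{8},\qquad0\leq c_k<1.
\end{align}
Let
\[
G_\ell(x,\mu)=\langle x,\mu\rangle-\sum_{k=1}^n(1-c_k)\,x^*_{\omega(k)}e^{\mu_{\omega(k)}},\qquad V_\ell(x)=\max_{\mu\in W^\perp}G_\ell(x,\mu).
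\]
For $x\in\R^n_+$, the function $G_\ell(x,\cdot)$ has a negative definite Hessian and tends to $-\infty$ as $|\mu|\to\infty$. So the maximizer is unique and depends smoothly on $x$. It follows that $V_\ell$ is smooth and convex, and that its gradient is the maximizer. (By convex duality, $V_\ell(x)$ is, up to a constant, the minimum on $(x+W)\cap\R^n_+$ of a Horn--Jackson function with center close to $x^*$.)

Now suppose that $V_\ell(x)=V(x)$, with $\ell=(\omega,W)$ and $\mu=\grad V_\ell(x)$. Then
\begin{align}\label{eq:optimal}
G_{\ell'}(x,\mu')\leq G_\ell(x,\mu)\quad\text{for all }\ell'=(\omega',W')\text{ and all }\mu'\in(W')^\perp.
\end{align}
We use \eqref{eq:optimal} three times. Write $\xi_k=x^*_{\omega(k)}e^{\mu_{\omega(k)}}$. Observe that replacing $W$ by $W\cap E_{j-1}$ leaves $c_1,\ldots,c_{j-1}$ unchanged and removes the terms $t_k^2$ with $k\geq j$.

\emph{Step 1: the species are almost sorted.} We claim that
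\begin{align}\label{eq:sorted}
\xi_k\leq2\xi_j\quad\text{for all }k\geq j.
\end{align}
Fix $j$, and let $k\geq j$ be such that $\xi_k=\max(\xi_j,\ldots,\xi_n)$. Suppose that $\xi_k>2\xi_j$. Let $\omega'$ be obtained from $\omega$ by exchanging the values at $j$ and $k$. By Lemma~\ref{lem:subspaces}(ii), $\ell'=(\omega',W\cap E_{j-1})$ is an index, and we may take $\mu'=\mu$. But
\[
G_{\ell'}(x,\mu)-G_\ell(x,\mu)=(k-j)\delta(\xi_k-\xi_j)-\sum_{i\in I,\ i\geq j}t_i^2\xi_i\geq\Big(\frac{\delta}{2}-nT^2\Big)\xi_k>0,
\]
which contradicts \eqref{eq:optimal}.

\emph{Step 2: $\mu$ is close to $u(x)$.} Fix $j$, and put $s=\omega(j)$ and $a=(n-j)\delta$. Take $\ell'=(\omega,W\cap E_{j-1})$ and $\mu'=\mu+\theta e_s$. This $\mu'$ is orthogonal to $W\cap E_{j-1}$ for every $\theta$. By \eqref{eq:optimal} and \eqref{eq:sorted},
\[
\theta x_s-(1-a)\xi_j(e^\theta-1)\leq\sum_{i\in I,\ i\geq j}t_i^2\xi_i\leq2nT^2\xi_j.
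\]
Take $\theta=\pm T$ and use $e^\theta-1-\theta\leq\theta^2$, which holds for $|\theta|\leq1$. We obtain $|x_s/\xi_j-(1-a)|\leq(2n+1)T$. Since $a\leq(n-1)T$, this gives $|x_s/\xi_j-1|\leq3nT\leq\frac12$. The logarithm of $x_s/\xi_j$ is the $s$th coordinate of $u(x)-\mu$. Therefore
\begin{align}\label{eq:close}
|u(x)-\mu|\leq6nT\leq C\delta,
\end{align}
which is (i).

\emph{Step 3: $\mu$ is far from the hyperplanes that do not contain it.} Let $v\in\cV$ and $\theta=\langle v,\mu\rangle>0$. We claim that
\begin{align}\label{eq:far}
\theta\geq\frac{KT}{3nZ}.
\end{align}
Since $KT\leq1$, we may assume that $\theta Z\leq1$. As $\mu\in W^\perp$, we have $v\notin W$. Let $j$ and $z$ be as in \eqref{eq:z}, and take
\[
W'=W+\R v,\qquad\ell'=(\omega,W'),\qquad\mu'=\mu-\theta z.
\]
Then $\ell'$ is an index by Lemma~\ref{lem:subspaces}(i), and $\mu'\in(W')^\perp$. We mark the quantities belonging to $\ell'$ by a prime.

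The difference $\dim(W'\cap E_k)-\dim(W\cap E_k)$ is $0$ for $k<j$ and $1$ for $k\geq j$. Both dimensions increase by at most one when $k$ does, so $j\notin I$ and $I'=I\cup\{j\}$. Consequently $c_k'\geq c_k$ for all $k$. Moreover,
\[
N_j'=N_j+2^{n-j}\geq N_n+1,
\]
so $c_j'-c_j=(t_j')^2\geq K^2T^2$. As $|\theta z|\leq1$, we get
\[
G_{\ell'}(x,\mu')-G_\ell(x,\mu')\geq e^{-1}K^2T^2\xi_j.
\]
On the other hand, $z\in W^\perp$, so the derivative of $G_\ell(x,\cdot)$ at $\mu$ in the direction $z$ vanishes. Also, $z_{\omega(k)}=0$ for $k<j$. Thus, by \eqref{eq:sorted},
\[
G_\ell(x,\mu)-G_\ell(x,\mu')=\sum_{k\geq j}(1-c_k)\xi_k\big(e^{-\theta z_{\omega(k)}}-1+\theta z_{\omega(k)}\big)\leq2nZ^2\theta^2\xi_j.
\]
Now \eqref{eq:optimal} gives $2nZ^2\theta^2\geq e^{-1}K^2T^2$, which implies \eqref{eq:far}.

Finally, \eqref{eq:close} and \eqref{eq:far} give $\langle v,u(x)\rangle\geq(6nL+3)T-6nLT=3T\geq3\delta$, which is (ii).
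\end{proof}

We call $\ell$ \emph{active} at $x$ if $V_\ell(x)=V(x)$, and then we call $\grad V_\ell(x)$ an \emph{active gradient}. Let $M$ be the set of the minimizers of $V$ in $\R^n_+$. Note that $V$ and $M$ depend on $x^*$ and $\delta$.

For the rest of this section, fix a network, a vector $\kappa^*$ that is complex balanced at $x^*$, and the class $\cP$ that contains $x^*$. Put $\varphi_{ij}=\kappa^*_{ij}(x^*)^{y_i}$. We call a vector $b\in\R^n$ \emph{$\delta$-admissible at $x$} if
\begin{align}\label{eq:admissible}
b=\sum_{(i,j)\in\cR}\varphi_{ij}z_{ij}(y_j-y_i)\quad\text{with}\quad z_{ij}>0\quad\text{and}\quad|\log z_{ij}-\langle y_i,u(x)\rangle|\leq\delta.
\end{align}
For example, $f(\tau,x)$ is $\eps$-admissible at $x$ if $|\log\kappa(\tau)-\log\kappa^*|\leq\eps$.

The next lemma says that $V$ decreases in all admissible directions. The comparison of monomials in its proof is similar to the one in \cite{Craciun19}.

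\begin{lemma}\label{lem:decrease}
Let $0<\delta\leq\delta_0$, and let $\mu$ be an active gradient at $x\in\R^n_+$. Then
\begin{itemize}
\item[(i)] $\mu_s(x_s-x^*_s)>0$ whenever $\mu_s\neq0$, and $\mu\neq0$ if $x\notin M$,
\item[(ii)] $x^*\in M$, and $M$ is a compact set on which $|u|\leq C\delta$,
\item[(iii)] every $b$ of the form \eqref{eq:admissible} satisfies
\begin{align}\label{eq:decrease}
\langle\mu,b\rangle\leq-(1-e^{-\delta})\sum_{(i,j)\in\cR}\varphi_{ij}z_{ij}\langle\mu,y_i-y_j\rangle_+,
\end{align}
and the right-hand side is negative if $x\in\cP\setminus M$.
\end{itemize}
\end{lemma}

\begin{proof}
The first part of (i) is Lemma~\ref{lem:V}(ii) with $v=\pm e_s$. If $\ell$ is active at $x$ and its gradient there vanishes, then $V\geq V_\ell\geq V_\ell(x)=V(x)$ by convexity, so $x\in M$.

By (i), the active gradients at $x^*$ vanish, and $x^*\in M$. Let $x\in M$. Then $V$ is constant on the segment from $x$ to $x^*$. Its one-sided derivative at $x$ along this segment is the maximum of $\langle\mu,x^*-x\rangle$ over the active gradients. This maximum is therefore zero, and by (i) some active gradient vanishes. Lemma~\ref{lem:V}(i) gives $|u(x)|\leq C\delta$. Since $M$ is closed in $\R^n_+$, statement (ii) follows.

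For (iii), put $a_i=\langle\mu,y_i\rangle$ and $A_\theta=\{i~|~a_i>\theta\}$. Then
\[
\langle\mu,b\rangle=\int_\R\Big(\sum_{(k,l)\text{ enters }A_\theta}\varphi_{kl}z_{kl}-\sum_{(i,j)\text{ leaves }A_\theta}\varphi_{ij}z_{ij}\Big)\,\mathrm{d}\theta.
\]
If $(i,j)$ leaves $A_\theta$ and $(k,l)$ enters it, then $a_i>a_k$. By Lemma~\ref{lem:V}(ii), $\langle y_i-y_k,u(x)\rangle\geq3\delta$, and so $z_{kl}\leq e^{-\delta}z_{ij}$. By \eqref{eq:balanced}, the sums of $\varphi$ over the entering and over the leaving reactions are equal. Hence the first sum in the integrand is at most $e^{-\delta}$ times the second. The reaction $(i,j)$ leaves $A_\theta$ for a set of $\theta$ of length $(a_i-a_j)_+$, and \eqref{eq:decrease} follows.

If $x\in\cP\setminus M$, then $\langle\mu,x-x^*\rangle>0$ by (i), while $x-x^*\in\cS$. So $a_i\neq a_j$ for some reaction. By \eqref{eq:balanced}, we then have $a_i>a_j$ for some reaction $(i,j)$.
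\end{proof}

The following two lemmata turn this into bounds for solutions, first in time and then in space.

\begin{lemma}\label{lem:time}
Let $0<\delta\leq\delta_0$, and let $x(\tau)$ be a $C^1$ curve in $\cP$ such that $\dot x(\tau)$ is always $\delta$-admissible at $x(\tau)$. Then $V(x(\tau))$ is nonincreasing. If the curve is defined for all large $\tau$ and has an accumulation point in $\cP$ as $\tau\to\infty$, then
\[
\limsup_{\tau\to\infty}|u(x(\tau))|\leq C\delta.
\]
\end{lemma}

\begin{proof}
The function $V(x(\tau))$ is locally Lipschitz. At almost every $\tau$, its derivative is $\langle\mu,\dot x(\tau)\rangle$ with an active gradient $\mu$. By \eqref{eq:decrease}, this is nonpositive.

Let $p\in\cP$ be an accumulation point, so that $V(x(\tau))\to V(p)$. Suppose that $p\notin M$. Every index that is active at a point near $p$ is also active at $p$. By Lemma~\ref{lem:decrease}(iii) and continuity, there are a compact neighborhood $U$ of $p$ in $\cP$ and a $c>0$ such that the derivative of $V(x(\tau))$ is at most $-c$ for almost all $\tau$ with $x(\tau)\in U$. Admissible vectors are bounded on $U$, so the curve spends an infinite amount of time there. This contradicts $V(x(\tau))\to V(p)$.

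Thus all accumulation points in $\cP$ satisfy $|u|\leq C\delta$. If the upper limit were larger than $C\delta$, the curve would meet a compact level set $\{x\in\cP~|~|u(x)|=r\}$ with $r>C\delta$ at arbitrarily late times. It would then have an accumulation point in this set, which is impossible.
\end{proof}

\begin{lemma}\label{lem:space}
Let $0<\delta\leq\delta_0$, and let $\Omega$ be as in Theorem~\ref{thm:diffusion}. Suppose that $x\in C^2(\overline{\Omega},\cP)$ satisfies homogeneous Neumann boundary conditions, and that $-\Delta x$ is $\delta$-admissible at $x$ throughout $\overline{\Omega}$. Then $|u(x)|\leq C\delta$ throughout $\overline{\Omega}$.
\end{lemma}

\begin{proof}
Let $V\circ x$ attain its maximum at $\zeta\in\overline{\Omega}$, and let $\ell$ be active at $x(\zeta)$, with gradient $\mu$. Then $h=V_\ell\circ x$ also attains its maximum at $\zeta$. Its gradient vanishes there, by the boundary condition if $\zeta\in\partial\Omega$. So its Hessian at $\zeta$ is nonpositive on a half-space of directions, hence in all directions, and $\Delta h(\zeta)\leq0$. Since $V_\ell$ is convex, $\Delta h(\zeta)\geq\langle\mu,\Delta x(\zeta)\rangle$. Thus $\langle\mu,-\Delta x(\zeta)\rangle\geq0$, and Lemma~\ref{lem:decrease}(iii) gives $x(\zeta)\in M$. The maximum of $V\circ x$ therefore equals $\min V$, so all values of $x$ lie in $M$.
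\end{proof}

The last lemma shows that the difference of two solutions, placed at $x^*$, again moves in admissible directions, now with an error proportional to its own size.

\begin{lemma}\label{lem:difference}
There are $\eps_1>0$ and $C_1\geq1$, depending only on the complexes, with the following property. Let $0<\eps\leq\eps_1$, let $f$ be the vector field of rate constants $\kappa$ with $|\log\kappa-\log\kappa^*|\leq\eps$, and let $|u(x)|\leq2C\eps$ and $|u(\widetilde{x})|\leq2C\eps$. Then $\widehat{x}=x^*+x-\widetilde{x}$ lies in $\R^n_+$ and satisfies $|u(\widehat{x})|\leq1$. Moreover, both
\[
f(x)-f(\widetilde{x})\qquad\text{and}\qquad f'(\widetilde{x})(x-\widetilde{x})
\]
are $\delta$-admissible at $\widehat{x}$ for every $\delta\geq C_1\eps|u(\widehat{x})|$.
\end{lemma}

\begin{proof}
The constants implied by $O$ depend only on the complexes. Put $q=(x-\widetilde{x})/x^*$. Then $q=O(\eps)$, which gives the first two claims when $\eps_1$ is small, and also
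\[
u(\widehat{x})=\log(1+q)=q+O(\eps|q|).
\]
By \eqref{eq:balanced}, $\sum\varphi_{ij}(y_j-y_i)=0$. Hence, by the mean value theorem, each of the two vectors equals $\sum\varphi_{ij}z_{ij}(y_j-y_i)$ with
\[
z_{ij}=1+\frac{\kappa_{ij}}{\kappa^*_{ij}}\,p^{y_i}\langle y_i,q/p\rangle,
\]
where $p$, which may depend on $i$, lies on the segment from $\widetilde{x}/x^*$ to $x/x^*$. The coordinates of $p$ and the quotients $\kappa_{ij}/\kappa^*_{ij}$ are all $1+O(\eps)$. Thus $z_{ij}=1+\langle y_i,q\rangle+O(\eps|q|)$. For small $\eps_1$ this is positive, and
\[
\log z_{ij}=\langle y_i,q\rangle+O(\eps|q|)=\langle y_i,u(\widehat{x})\rangle+O(\eps|u(\widehat{x})|).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We take
\begin{align}\label{eq:eps}
\eps=\min\Big(\eps_1,\ \frac{\delta_0}{2C_1},\ \frac{1}{4CC_1}\Big).
\end{align}
Given an $\eps$-balanced $\kappa$ and a class $\cP$, let $\kappa^*$ be as in the definition, and let $x^*$ be the point of $\cP$ at which $\kappa^*$ is complex balanced.

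\begin{proof}[Proof of Theorem~\ref{thm:forced}]
The vector $f(\tau,x)$ is $\eps$-admissible at $x$. Apply Lemma~\ref{lem:time} with $\delta=\eps$. The compact set $M\cap\cP$ is forward invariant and contains $x^*$, so the solution starting at $x^*$ is weakly persistent. Moreover, every weakly persistent solution satisfies
\begin{align}\label{eq:first}
\limsup_{\tau\to\infty}|u(x(\tau))|\leq C\eps.
\end{align}

Let $x$ and $\widetilde{x}$ be two weakly persistent solutions. By \eqref{eq:first}, Lemma~\ref{lem:difference} applies at all large times. So $\widehat{x}=x^*+x-\widetilde{x}$ eventually stays in a compact subset of $\cP$, and
\[
\rho=\limsup_{\tau\to\infty}|u(\widehat{x}(\tau))|\leq1.
\]
Suppose that $\rho>0$, and put $\delta=2C_1\eps\rho\leq\delta_0$. For large $\tau$, the velocity $f(\tau,x)-f(\tau,\widetilde{x})$ of $\widehat{x}$ is $\delta$-admissible at $\widehat{x}$. Lemma~\ref{lem:time} and \eqref{eq:eps} give $\rho\leq C\delta\leq\rho/2$, a contradiction. Hence $\rho=0$, which proves (i).

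Let $\kappa$ be $p$-periodic, and let $x$ be the solution starting at $x^*$. Then $x(\cdot+p)$ is also a weakly persistent solution, so $x(kp+p)-x(kp)\to0$. Any accumulation point of the sequence $x(kp)$ is therefore a fixed point of the period map in $M\cap\cP$. This gives a $p$-periodic solution, and it is unique by (i). Statement (iii) is Theorem~\ref{thm:persistence}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:diffusion}(i)]
Let $x$ be the solution starting at $x^*$. Since $\kappa$ is constant, $x(\tau+p)-x(\tau)\to0$ for every $p>0$ by Theorem~\ref{thm:forced}(i). Hence any accumulation point $\overline{x}$ of this solution is an equilibrium. By the same theorem, every weakly persistent solution in $\cP$ converges to $\overline{x}$, and in particular there is no other equilibrium. By Theorem~\ref{thm:persistence}(a), all solutions are weakly persistent. This proves Theorem~\ref{thm:main}(ii).

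We prove the two stability statements together. Let $D$ be either zero or a diagonal matrix with positive diagonal entries. Suppose that $J-D$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\geq0$, where for $D=0$ we mean an eigenvalue of $J$ on $\cS$. With $D'=D+(\operatorname{Re}\lambda)\operatorname{Id}$, the equation
\[
\dot\eta=J\eta-D'\eta
\]
has a nonzero real solution that is periodic or constant, and that lies in $\cS$ if $D=0$. By \eqref{eq:first}, $|u(\overline{x})|\leq C\eps$. Scale $\eta$ so that $|u(\overline{x}+\eta(\tau))|\leq2C\eps$ for all $\tau$. Put
\[
\widehat{x}=x^*+\eta,\qquad\rho=\max_\tau|u(\widehat{x}(\tau))|,\qquad\delta=C_1\eps\rho.
\]
By Lemma~\ref{lem:difference}, $0<\delta\leq\delta_0$, and $J\eta$ is $\delta$-admissible at $\widehat{x}$.

Let $V$ and $M$ belong to this $\delta$. Consider a time at which $V(\widehat{x}(\tau))$ is maximal, and an active index $\ell$ at that time, with gradient $\mu$. Then $V_\ell(\widehat{x}(\tau))$ is maximal as well, so
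\[
0=\langle\mu,J\eta\rangle+\langle\mu,-D'\eta\rangle.
\]
By Lemma~\ref{lem:decrease}, both terms are nonpositive. If $\widehat{x}\notin M$, then the first is negative when $D=0$, and the second is negative when $D\neq0$. So $\widehat{x}\in M$ at this time, and hence at all times. This gives $\rho\leq C\delta\leq\rho/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffusion}(ii)]
Let $d$ be the diagonal of $D$. The function $X=Dx$ satisfies $\Delta X+f(D^{-1}X)=0$. Here $X\mapsto f(D^{-1}X)$ is the vector field of the same network with rate constants $\kappa_{ij}d^{-y_i}$. These are $\eps$-balanced, since $\kappa^*_{ij}d^{-y_i}$ is complex balanced at $Dx^*$. So we may assume that $D$ is the identity.

For $w\in\cS^\perp$, the function $\langle w,x\rangle$ is harmonic with homogeneous Neumann boundary conditions, and hence constant. Thus $x$ takes its values in a single class $\cP$. Let $x^*$ and $\overline{x}$ belong to this class. Since $-\Delta x=f(x)$, Lemma~\ref{lem:space} with $\delta=\eps$ gives $|u(x)|\leq C\eps$.

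Put $\widehat{x}=x^*+x-\overline{x}$ and $\rho=\max_{\overline{\Omega}}|u(\widehat{x})|$, and suppose that $\rho>0$. By Lemma~\ref{lem:difference}, the vector $-\Delta\widehat{x}=f(x)-f(\overline{x})$ is $\delta$-admissible at $\widehat{x}$ with $\delta=C_1\eps\rho\leq\delta_0$. Lemma~\ref{lem:space} gives $\rho\leq C\delta\leq\rho/4$, a contradiction. Hence $x=\overline{x}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affinity}]
The cycles form the orthogonal complement of the subspace $\{(\langle v_r,q\rangle)_r~|~q\in\R^n\}$. By the duality between the norms $|\cdot|$ and $|\cdot|_1$, the hypothesis says that $a$ has distance at most $2\eps$ from this subspace. So there is a $q$ such that the numbers $b_r=a_r-\langle v_r,q\rangle$ satisfy $|b_r|\leq2\eps$. For the rate constants $\kappa_r^\pm e^{\mp b_r/2}$, opposite reactions have equal rates at the point $x^*$ with $\log x^*=q$. These rate constants are therefore complex balanced, and $\kappa$ is $\eps$-balanced.
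\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that $V$ cannot be replaced by the classical function. The second shows that no threshold works for all networks.

\subsection{An example, where the Horn--Jackson function fails for every $\eps$}

For $a>1$ and $k>0$, take the system
\[
\mathsf{X}\underset{k}{\overset{k}{\rightleftarrows}}\mathsf{0}\underset{1}{\overset{1}{\rightleftarrows}}\mathsf{Y}\underset{k}{\overset{ka}{\rightleftarrows}}\mathsf{X}+\mathsf{Y},
\]
whose differential equation is
\begin{align*}
\dot x&=k\big(1-x+y(a-x)\big),\\
\dot y&=1-y.
\end{align*}
It is complex balanced for $a=1$, and hence $(\log a)$-balanced for every $k$. Its equilibrium is $(\overline{x},1)$ with $\overline{x}=(1+a)/2$.

A Horn--Jackson function has a strict minimum at its center, so it can be a Lyapunov function only if it is centered at the equilibrium. At the point $(x,y)=(\overline{x}+(a-1)\eta/8,\,1+\eta)$, the derivative of that function along solutions is
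\[
\dot x\log\frac{x}{\overline{x}}+\dot y\log y=\Big(\frac{k(a-1)^2}{16(1+a)}-1\Big)\eta^2+O(\eta^3).
\]
However close $a$ is to $1$, for large $k$ this is positive at points arbitrarily near the equilibrium.

\subsection{A bimolecular example, where the threshold is exponentially small}

The following network is a variant of Schl\"ogl's model \cite{Schlogl}. For $k\geq1$ and $b>1$, take the reactions
\[
\mathsf{0}\underset{b}{\overset{1}{\rightleftarrows}}\mathsf{X}_0,\qquad\mathsf{X}_k\underset{1}{\overset{b}{\rightleftarrows}}\mathsf{X}_k+\mathsf{X}_0,\qquad2\mathsf{X}_{i-1}\underset{1}{\overset{1}{\rightleftarrows}}\mathsf{X}_i\quad(i=1,\ldots,k).
\]
The only positive stoichiometric class is $\R^{k+1}_+$. Replacing the first four rate constants by $\sqrt{b}$ gives a complex balanced system, so the given one is $(\frac12\log b)$-balanced.

The equations $\dot x_k=\cdots=\dot x_1=0$ are equivalent to $x_i=x_{i-1}^2$ for all $i\geq1$. With $N=2^k$, the equilibria therefore correspond to the positive roots of
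\[
1-bx_0+bx_0^N-x_0^{N+1}.
\]
This polynomial is positive at $0$, negative for large $x_0$, and vanishes at $1$ with derivative $b(N-1)-(N+1)$. So it has at least three positive roots if $b>(N+1)/(N-1)$. Hence any threshold for this network satisfies
\[
\eps\leq\frac12\log\frac{N+1}{N-1}<2^{1-k}.
\]

The value \eqref{eq:eps} is far smaller than this, since it involves the power $K^{2^n}$. We do not know the true order of the optimal threshold. We also leave open whether a threshold independent of the rate constants and the domain forces all bounded time-dependent solutions of the reaction--diffusion system to converge.

\appendix
\section{The acyclic digraph of the implications}\label{sec:acyclic}

\begin{center}
\begin{tikzpicture}[>=stealth]
\node (A) at (0,0) {L\ref{lem:subspaces}};
\node (B) at (2,0) {L\ref{lem:V}};
\node (C) at (4,0) {L\ref{lem:decrease}};
\node (D) at (6.3,1.6) {L\ref{lem:time}};
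\node (E) at (6.3,-1.6) {L\ref{lem:space}};
\node (F) at (6.3,-0.7) {L\ref{lem:difference}};
\node (G) at (9,1.6) {T\ref{thm:forced}};
\node (H) at (9,0) {T\ref{thm:main}};
\node (I) at (9,-1.6) {T\ref{thm:diffusion}};
\node (J) at (11.5,1.6) {T\ref{thm:persistence}};
\node (K) at (11.5,-0.8) {C\ref{cor:affinity}};
\draw[->] (A) -- (B);
\draw[->] (B) -- (C);
\draw[->] (C) -- (D);
\draw[->] (C) -- (E);
\draw[->] (C) -- (H);
\draw[->] (D) -- (G);
\draw[->] (E) -- (I);
\draw[->] (F) -- (G);
\draw[->] (F) -- (H);
\draw[->] (F) -- (I);
\draw[->] (G) -- (H);
\draw[->] (H) -- (I);
\draw[->] (J) -- (G);
\draw[->] (J) -- (H);
\draw[->] (H) -- (K);
\draw[->] (I) -- (K);
\end{tikzpicture}
\end{center}

\begin{thebibliography}{99}

\bibitem{Anderson} D.~F. Anderson, \emph{A proof of the global attractor conjecture in the single linkage class case}, SIAM J. Appl. Math., 71 (2011), pp.~1487--1508.

\bibitem{BCY} B.~Boros, G.~Craciun, and P.~Y. Yu, \emph{Weakly reversible mass-action systems with infinitely many positive steady states}, SIAM J. Appl. Math., 80 (2020), pp.~1936--1946.

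\bibitem{BH} B.~Boros and J.~Hofbauer, \emph{Permanence of weakly reversible mass-action systems with a single linkage class}, SIAM J. Appl. Dyn. Syst., 19 (2020), pp.~352--365; arXiv:1903.03071.

\bibitem{BH21} B.~Boros and J.~Hofbauer, \emph{Oscillations in planar deficiency-one mass-action systems}, arXiv:2103.00972, 2021.

\bibitem{BH22} B.~Boros and J.~Hofbauer, \emph{Some minimal bimolecular mass-action systems with limit cycles}, arXiv:2202.11034, 2022.

\bibitem{Chaves} M.~Chaves, \emph{Input-to-state stability of rate-controlled biochemical networks}, SIAM J. Control Optim., 44 (2005), pp.~704--727.

\bibitem{Craciun15} G.~Craciun, \emph{Toric differential inclusions and a proof of the global attractor conjecture}, arXiv:1501.02860, 2015.

\bibitem{Craciun19} G.~Craciun, \emph{Polynomial dynamical systems, reaction networks, and toric differential inclusions}, SIAM J. Appl. Algebra Geom., 3 (2019), pp.~87--106.

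\bibitem{CDSS} G.~Craciun, A.~Dickenstein, A.~Shiu, and B.~Sturmfels, \emph{Toric dynamical systems}, J. Symbolic Comput., 44 (2009), pp.~1551--1565.

\bibitem{CNP} G.~Craciun, F.~Nazarov, and C.~Pantea, \emph{Persistence and permanence of mass-action and power-law dynamical systems}, SIAM J. Appl. Math., 73 (2013), pp.~305--329.

\bibitem{GP} P.~Glansdorff and I.~Prigogine, \emph{Thermodynamic Theory of Structure, Stability and Fluctuations}, Wiley, 1971.

\bibitem{GMS} M.~Gopalkrishnan, E.~Miller, and A.~Shiu, \emph{A geometric approach to the global attractor conjecture}, SIAM J. Appl. Dyn. Syst., 13 (2014), pp.~758--797.

\bibitem{HJ} F.~Horn and R.~Jackson, \emph{General mass action kinetics}, Arch. Rational Mech. Anal., 47 (1972), pp.~81--116.

\bibitem{JTP} Z.-P. Jiang, A.~R. Teel, and L.~Praly, \emph{Small-gain theorem for ISS systems and applications}, Math. Control Signals Systems, 7 (1994), pp.~95--120.

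\bibitem{Liang} S.~Liang, P.~De Los Rios, and D.~M. Busiello, \emph{Thermodynamic space of chemical reaction networks}, arXiv preprint, 2024.

\bibitem{Lv} H.~Lv, C.~Ni, M.~Wang, and S.~He, \emph{Global convergence of detailed balanced mass action systems}, arXiv:2610.30808, 2026.

\bibitem{Meshulam} R.~Meshulam, \emph{On products of contractions}, Discrete Math., 154 (1996), pp.~307--310.

\bibitem{OpenAI1} OpenAI, \emph{Boundedness and persistence of weakly reversible mass-action systems}, preprint, 25 September 2026, \texttt{github.com/openai/math}.

\bibitem{OpenAI2} OpenAI, \emph{Uniform permanence in weakly reversible mass-action systems}, preprint, 5 October 2026, \texttt{github.com/openai/math}.

\bibitem{Schlogl} F.~Schl\"ogl, \emph{Chemical reaction models for non-equilibrium phase transitions}, Z. Physik, 253 (1972), pp.~147--161.

\bibitem{SW} H.~L. Smith and P.~Waltman, \emph{Perturbation of a globally stable steady state}, Proc. Amer. Math. Soc., 127 (1999), pp.~447--453.

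\bibitem{Yu} P.~Y. Yu, \emph{Global stability of perturbed complex-balanced systems}, arXiv preprint, 2022.

\end{thebibliography}

\end{document}
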